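\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\tp}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{parag}{}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{On fusion of solutions to reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a quasitriangular Hopf algebra $\Ha$ we give a short proof of the
Donin--Kulish--Mudrov fusion theorem for solutions to the reflection equation (RE)
with coefficients in an associative algebra. We deduce the theorem from a single
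identity, which says that fusion commutes with dressing by L-operators.\\[12pt]
{\small \underline{Key words}: reflection equation, L-operators, dressing, fusion.\\
\underline{AMS classification codes}: 17B37, 16T25.}
\end{abstract}

\section{Introduction}
A quasitriangular Hopf algebra $\Ha$ supplies solutions to the Yang--Baxter equation
in all of its representations at once. Solutions to the reflection equation (RE), in
contrast, are often known only in a few representations, and one needs a rule for
passing to tensor products. Such a rule is the central result of Donin, Kulish, and
Mudrov, \cite{DKM}. They consider a family of matrices, with entries in an associative
algebra, in which every ordered pair $K,N$ obeys
$$R_{21}K_1RN_2=N_2R_{21}K_1R.$$
Their theorem says that the family keeps this property when it is enlarged by all the
fused matrices
$$K*N=R^{-1}K_1RN_2.$$

In this note we derive the theorem from one three-line computation. We regard one
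matrix $M$ as an element of the coefficient algebra, and dress the others by the
L-operators of its representation, $K^{\al\bt}=(L^\al)^{-1}KL^\bt$. The equations for
the pairs $K,M$ and $M,K$ then have the same shape,
$$K^{-+}M=MK^{-+},\qquad K^{++}M=MK^{--}.$$
Each of the three dressings that occur here commutes with fusion. So $M$ passes through
a fused matrix because it passes through each factor.

Fusion of RE matrices goes back to \cite{MN,KS}. For one constant matrix it is related
to the braid groups of type B, \cite{tDH}, and to the calculus of matrix copies,
\cite{IOP}. The proof in \cite{DKM} consists of two computations in three tensor
factors and one in four, with sixteen applications of the Yang--Baxter equation.
Versions with a spectral parameter are proved by induction in \cite{AD,RSV,LBG}. The
simplest earlier argument known to us is that of Salmasian, Savage, and Shen,
\cite[Lemma~2.6]{SSS}, given for the twisted RE in a braided category. They express the
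RE by saying that the braidings belong to a certain monoidal subcategory, which can be
checked on generating objects. Our proof needs neither that category nor a
decomposition of braidings. We compare the two step by step in Section~\ref{sCR}.

Dressing is an old device. Its use for the RE is due to Sklyanin, \cite{Sk}, and our
computation follows the standard check that RE algebras are covariant under
$K\mapsto T^{-1}KT$, \cite{KS,Mj}. The product $R^{-1}K_1RK_2$ occurs in Majid's
transmutation formulas, \cite{Mj}. The case $\al\bt=-+$ of our identity is the first
step in the Appendix of \cite{DKM}, and the case $++$ amounts to associativity of
fusion. What we add is the observation that this identity, written with arbitrary
admissible signs, already proves the whole theorem.

Section~\ref{sPre} fixes the notation and recalls L-operators and RE data. Dressed
matrices are studied in Section~\ref{sDr}, and the fusion theorem is obtained in
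Section~\ref{sFus}. We use nothing beyond the axioms of a universal R-matrix.

\section{Preliminaries}
\label{sPre}
\begin{parag}
Let $\Ha$ be a quasitriangular Hopf algebra over a commutative
ring\footnote{For $\KK=\mathbb{C}[[h]]$ the tensor products may be completed in the
$h$-adic topology, with no change in the proofs.} $\KK$, \cite{Dr}. Its universal
R-matrix $\Ru\in\Ha\tp\Ha$ is invertible and obeys
\begin{equation}
\label{axioms}
(\Delta\tp\id)(\Ru)=\Ru_{13}\Ru_{23},\quad
(\id\tp\Delta)(\Ru)=\Ru_{13}\Ru_{12},\quad
\Ru\Delta(x)=\Delta^{op}(x)\Ru
\end{equation}
for $x\in\Ha$. The first and third axioms give the Yang--Baxter equation
\begin{equation}
\label{ybe}
\Ru_{ab}\Ru_{ac}\Ru_{bc}=\Ru_{bc}\Ru_{ac}\Ru_{ab},
\end{equation}
where $(a,b,c)$ is any ordering of the three tensor factors. We write $R_{ab}$ for the
action of $\Ru_{ab}$ on a tensor product of $\Ha$-modules, and $R$ for $R_{12}$.
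\end{parag}

\begin{parag}[L-operators]
Fix an $\Ha$-module $W$. For every $\Ha$-module $U$ put
$$L^+=R_{12},\qquad L^-=R_{21}^{-1}\qquad\mbox{on }U\tp W.$$
These are the L-operators of \cite{FRT}. The factor $W$ always stands last and its
subscript is omitted. Thus $L^+_a=R_{a3}$ and $L^-_a=R_{3a}^{-1}$ on $U\tp V\tp W$,
for $a=1,2$. By the first two axioms (\ref{axioms}),
\begin{equation}
\label{LL}
\mbox{the L-operators of $U\tp V$ are $L^+_1L^+_2$ and $L^-_1L^-_2$.}
\end{equation}
Call the pairs of signs $\al\bt=++,\ -+,\ --$ {\em admissible}. For these pairs,
\begin{equation}
\label{RLL}
RL_1^\bt L_2^\al=L_2^\al L_1^\bt R.
\end{equation}
Indeed, once the inverses are cleared, this is equation (\ref{ybe}) with
$(a,b,c)=(1,2,3)$, $(1,3,2)$, and $(3,1,2)$, respectively.
\end{parag}

\begin{parag}[Reflection equation]
Let $\A$ be an associative $\KK$-algebra; we adjoin a unit if it has none. A
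{\em matrix on} an $\Ha$-module $U$ is any element of $\End(U)\tp\A$. For matrices $K$
on $U$ and $N$ on $V$, consider the equation
\begin{equation}
\label{re}
R_{21}K_1RN_2=N_2R_{21}K_1R
\end{equation}
in $\End(U\tp V)\tp\A$. We call $K$ and $N$ {\em compatible} if it holds for both
ordered pairs $(K,N)$ and $(N,K)$. Compatibility is therefore a symmetric relation,
and an RE matrix is a matrix compatible with itself.
\begin{definition}[\cite{DKM}]
An {\em RE data} is a family of matrices $K^{\{i\}}$ on $\Ha$-modules $V^{\{i\}}$,
$i\in\I$, such that $K^{\{i\}}$ and $K^{\{j\}}$ are compatible for all $i,j\in\I$,
including $i=j$. The {\em fusion} of matrices $K$ on $U$ and $N$ on $V$ is the matrix
$K*N=R^{-1}K_1RN_2$ on $U\tp V$.
\end{definition}
\noindent
The modules in \cite{DKM} are finite dimensional; we shall not need this assumption.
\end{parag}

\section{Dressed matrices}
\label{sDr}
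\begin{parag}
Keep the module $W$ fixed. For a matrix $K$ on $U$ and an admissible pair $\al\bt$,
define the {\em dressed matrix}
$$K^{\al\bt}=(L^\al)^{-1}KL^\bt\in\End(U\tp W)\tp\A,$$
where $K$ acts on the factor $U$.
\begin{propn}
\label{exchange}
A matrix $K$ on $U$ is compatible with a matrix $M$ on $W$ if and only if
\begin{equation}
\label{KM}
K^{-+}M=MK^{-+}\qquad\mbox{and}\qquad K^{++}M=MK^{--}.
\end{equation}
\end{propn}
\begin{proof}
The first equality is literally (\ref{re}) for the pair $(K,M)$. Equation (\ref{re})
for the pair $(M,K)$, with the factor $W$ written last, reads
$$L^+M(L^-)^{-1}K=KL^+M(L^-)^{-1}.$$
Multiplying by $(L^+)^{-1}$ on the left and by $L^-$ on the right turns it into the
second equality.
\end{proof}
\end{parag}

\begin{parag}
The next identity says that dressing commutes with fusion. No equation is imposed on
the matrices.
\begin{propn}
\label{covariance}
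For any matrices $K$ on $U$ and $N$ on $V$, and any admissible pair $\al\bt$,
\begin{equation}
\label{cov}
(K*N)^{\al\bt}=R^{-1}K_1^{\al\bt}RN_2^{\al\bt}.
\end{equation}
\end{propn}
\begin{proof}
The L-operators do not involve $\A$, so $K_1$ commutes with $L_2^\al$ and $N_2$
commutes with $L_1^\bt$. Starting from (\ref{LL}), we find
\begin{align*}
(K*N)^{\al\bt}
&=(RL_1^\al L_2^\al)^{-1}\,K_1RN_2\,L_1^\bt L_2^\bt\\
&=R^{-1}(L_1^\al)^{-1}K_1\,\bigl\{(L_2^\al)^{-1}RL_1^\bt\bigr\}\,N_2L_2^\bt\\
&=R^{-1}(L_1^\al)^{-1}K_1\,\bigl\{L_1^\bt R(L_2^\al)^{-1}\bigr\}\,N_2L_2^\bt.
\end{align*}
The second line uses (\ref{RLL}) for the pair $\al\al$, and the third uses it for
$\al\bt$. The result is the right-hand side of (\ref{cov}).
\end{proof}
\end{parag}

\section{Fusion of RE data}
\label{sFus}
\begin{parag}
We can now prove the theorem of Donin, Kulish, and Mudrov.
\begin{thm}[\cite{DKM}]
\label{fusion}
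Let $\{K^{\{i\}}\}_{i\in\I}$ be an RE data on the modules $V^{\{i\}}$. Then the
matrices $K^{\{i\}}$, together with all the matrices
$K^{\{i,j\}}=K^{\{i\}}*K^{\{j\}}$ on $V^{\{i\}}\tp V^{\{j\}}$, $i,j\in\I$, form an RE
data.
\end{thm}
\begin{proof}
We claim that {\em any matrix $M$ compatible with $K$ and with $N$ is compatible with
$K*N$}. Take for $W$ the module of $M$. Each equality in (\ref{KM}) has the form
$K^pM=MK^q$ with admissible pairs $p,q$, and it holds for $N$ as well. Since $M$
commutes with $R=R_{12}$, Proposition~\ref{covariance} gives
$$(K*N)^pM=R^{-1}K_1^pRN_2^p\,M=M\,R^{-1}K_1^qRN_2^q=M(K*N)^q.$$
By Proposition~\ref{exchange}, this proves the claim.

Taking $M=K^{\{k\}}$, we see that every fused matrix is compatible with every original
one. Hence we may also take $M=K^{\{k,l\}}$, which shows that $K^{\{k,l\}}$ is
compatible with $K^{\{i,j\}}$ for all $i,j,k,l\in\I$. The case $(k,l)=(i,j)$ is the RE
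for the fused matrix.
\end{proof}
\end{parag}

\begin{parag}
Restriction to submodules, which accompanies fusion in \cite{DKM}, fits the same
scheme. Let $K$ be a matrix on $U$, and let $\iota\colon U_0\to U$ and
$\pi\colon U\to U_0$ be $\Ha$-linear maps. They intertwine the L-operators, so
$(\pi K\iota)^{\al\bt}=\pi K^{\al\bt}\iota$. By (\ref{KM}), any matrix compatible with
$K$ is compatible with $\pi K\iota$. Using this twice, as above, we see that an RE data
may be enlarged by any collection of matrices $\pi K\iota$ built from its members.
\begin{remark}
The operator $R_{21}R$ on $U\tp V$ is $\Ha$-linear. The choice $\pi=R_{21}R$,
$\iota=\id$ therefore extends Theorem~\ref{fusion} to the product $R_{21}K_1RN_2$,
which is the normalization used for cylinder twists, \cite{tDH}.
\end{remark}
\end{parag}

\section{Concluding remarks}
\label{sCR}
Let us compare the above proof with the argument of \cite{SSS}. To transcribe the
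latter for RE data, define a morphism from a matrix $K$ to a matrix $K'$ as an
$\Ha$-linear map $f$ with $fK=K'f$. One then checks four things.
\begin{enumerate}
\item Fusion is associative.
\item Equation (\ref{re}) holds if and only if the braiding $U\tp V\to V\tp U$ is a
morphism from $K*N$ to $N*K$.
\item The tensor product of two morphisms is a morphism between the fused matrices.
\item By the two hexagon identities, a braiding with a tensor product in either
argument is a composition of such morphisms.
\end{enumerate}
The second step is a rewriting of the RE, as is Proposition~\ref{exchange}. The first
is equivalent to the case $++$ of Proposition~\ref{covariance}. Indeed, we have
$K*M=K^{++}M$ for a matrix $M$ on $W$, and the second axiom (\ref{axioms}) then gives
$$(K*N)*M=(K*N)^{++}M,\qquad K*(N*M)=R^{-1}K_1^{++}RN_2^{++}M.$$
Thus the categorical argument starts with the computation that we perform. Carrying
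the signs $\al,\bt$ through that computation costs only the two further readings
(\ref{RLL}) of the Yang--Baxter equation. In return, the third and fourth steps
disappear together with the category of matrices, and both orders of the pair in
(\ref{re}) are settled by one line.

That line shows that fusion preserves every relation $K^pM=MK^q$ with admissible $p$
and $q$. For example, the choice $p=q=++$ gives $R^{-1}K_1RM_2=M_2R^{-1}K_1R$, and the
choice $p=q=--$ gives this relation with $K$ and $M$ interchanged. These are the
cross-relations in a braided tensor product of RE algebras, \cite{Mj}, so they too are
stable under fusion in either argument.

\end{document}
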